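\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,booktabs,cite}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\aem}{\alpha_\text{em}}
\newcommand{\MSb}{\overline{\text{MS}}}
\newcommand{\Li}{\text{Li}}
\newcommand{\re}{\text{Re}\,}
\newcommand{\im}{\text{Im}\,}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\begin{document}
\title{\textbf{Mixed QCD-Electroweak Corrections to Higgs Decays in the
Two-Higgs-Doublet Model: Leptonic Widths to All Orders in the Strong Coupling}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We derive the complete corrections of relative order $\aem\alpha_s^n$,
for every $n$, to the leptonic decays of the Higgs bosons $h$, $H$, $A$ and $H^\pm$
of the CP-conserving 2-Higgs doublet model (2HDM). So far these widths were available
at electroweak one-loop order. The corrections are convergent dispersion integrals,
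free of subtraction constants, over the QCD spectral functions that also give the
hadronic Higgs widths. This holds for arbitrary masses and mixing angles, for all four
Yukawa types and for the 15 renormalization schemes of \texttt{2HDECAY} that do not
use $\MSb$ angles. For the other two schemes we supply the required constants at two
loops. At order $\aem\alpha_s$ the result is given in closed form, with the exact
dependence on the top-quark and Higgs masses. For heavy Higgs bosons in the alignment
limit we give the $\tan^2\beta$-enhanced term of the type II model through order
$\aem\alpha_s^4$. At $m_A=1$~TeV it is about 3.5 times smaller than its one-loop value
with the bottom pole mass. The same formulae yield the leading-colour mixed corrections
to the decays into quarks and reduce those to $h/H\to WW,ZZ$ to Standard Model vertex
functions.
\end{abstract}

\section{Introduction}
The Higgs boson found at the LHC behaves as predicted by the Standard Model (SM) within
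present errors. An extended Higgs sector would therefore show up either in small shifts
of its couplings or through additional scalars. Leptonic decays are important for both
possibilities. The decays into $\tau^+\tau^-$ and $\mu^+\mu^-$ measure Yukawa couplings
without an uncertainty from a quark mass, and $H/A\to\tau^+\tau^-$ and
$H^+\to\tau^+\nu$ are among the main search channels of the 2-Higgs doublet model (2HDM).

Krause, M\"uhlleitner and Spira~\cite{2HDECAY} have provided the electroweak (EW)
one-loop corrections to all on-shell two-body Higgs decays of the 2HDM that exist at
tree level. Their program \texttt{2HDECAY} offers 17 renormalization schemes for the
mixing angles $\alpha$ and $\beta$, among them those of Refs.~\cite{KOSY,Krause,DDL}.
The programs \texttt{H-COUP}~\cite{HCOUP} and \texttt{Prophecy4f}~\cite{Prophecy} work
at the same EW order. Two-loop results in the 2HDM exist for the trilinear Higgs
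couplings~\cite{BK,BEV} and for the loop-induced decays~\cite{hgaga,Qu}.
Reference~\cite{BEV} includes an on-shell (OS) renormalization of the alignment condition
at two loops.

In \texttt{2HDECAY} the EW corrections are multiplied by the QCD corrections of
\texttt{HDECAY}~\cite{HDECAY}. For a leptonic decay the QCD factor equals one, so that
no term of order $\aem\alpha_s$ is generated. The EW correction contains top- and
bottom-quark loops, however, which receive QCD corrections of their own. These are
particularly large for the bottom quark, whose Yukawa coupling is evaluated with the
pole mass in the one-loop calculation.

In the SM the order $\aem\alpha_s$ of the leptonic width has long been
known~\cite{KS93,Kniehl94,DG}, and so has the next order for a heavy top
quark~\cite{KSt}. Mixed corrections to $H\to b\bar b$ can be found in
Refs.~\cite{MSS,EW2L}. In the minimal supersymmetric model, leading two-loop propagator
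corrections to $h\to f\bar f$ were included in Ref.~\cite{HHW}. The work closest to
ours is that of Djouadi and Gambino~\cite{DG}. They computed the two-loop QCD
corrections to the self-energies of CP-even, CP-odd and charged scalars and applied them
to the SM decay widths. The 2HDM widths require in addition the mixing of the scalars
with each other and with the Goldstone and gauge bosons, and the renormalization of
$\alpha$ and $\beta$ at the same order. To our knowledge these widths have not been
obtained before.

We obtain them here to all orders in $\alpha_s$. The main results are \Eq{eq:main},
the counterterms of Tab.~\ref{tab:schemes} and the representation (\ref{eq:disp}).
The QCD correlators that enter are taken from the literature, and the idea of removing
subtraction constants by Ward identities is that of the dispersive treatment of QCD
effects in EW observables~\cite{KS92,KS93}. We do not treat corrections of order
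$\aem^2$, nor the mixed corrections to decays with a Higgs boson in the final state.

Section~\ref{sec:main} contains the renormalization and the derivation of the all-order
formulae. In Sec.~\ref{sec:explicit} they are evaluated at two loops and, for heavy Higgs
bosons, at higher orders. We summarize in Sec.~\ref{sec:summary}. The appendices contain
the derivation of the two-loop functions and the constants for the $\MSb$ schemes.

\section{Mixed Electroweak and QCD Corrections in the 2HDM}
\label{sec:main}

\subsection{Model and Notation}
We use the CP-conserving 2HDM with softly broken $\mathbb{Z}_2$ symmetry in the
conventions of Ref.~\cite{2HDECAY}, and write $s_x,c_x,t_x$ for $\sin x,\cos x,\tan x$.
For a fermion $f$ let $\zeta_f=1/t_\beta$ if it couples to the doublet $\Phi_2$, and
$\zeta_f=-t_\beta$ if it couples to $\Phi_1$. The Yukawa couplings relative to those of
the SM Higgs and Goldstone bosons are
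\begin{equation}
\xi_f^h=s_{\beta-\alpha}+\zeta_f c_{\beta-\alpha},\quad
\xi_f^H=c_{\beta-\alpha}-\zeta_f s_{\beta-\alpha},\quad
\xi_f^A=\xi_f^{H^\pm}=\zeta_f,\quad \xi_f^{G^0}=\xi_f^{G^\pm}=1 .
\end{equation}
They satisfy
\begin{gather}
\xi_f^h\xi_{f'}^h+\xi_f^H\xi_{f'}^H=1+\zeta_f\zeta_{f'},\qquad
(\zeta_f-\zeta_{f'})(1+\zeta_f\zeta_{f'})=0, \label{eq:ident}\\
\partial_\alpha\xi_f^h=-\xi_f^H,\quad \partial_\alpha\xi_f^H=\xi_f^h,\quad
\partial_\beta\xi_f^{h,H}=-\zeta_f\xi_f^{h,H},\quad
\partial_\beta\zeta_f=-(1+\zeta_f^2). \label{eq:deriv}
\end{gather}
We define $v^2=1/(\sqrt2G_F)$. The leading-order width of a Higgs boson $\phi$ into
leptons is $(\xi_\ell^\phi)^2\hat\Gamma_\phi$, where
$\hat\Gamma_\phi=m_\phi m_\ell^2/(8\pi v^2)$ up to the usual phase-space factor.

From now on $\Sigma_{ij}$ denotes the quark-loop part of a one-particle irreducible
self-energy, with all its QCD corrections. The inverse propagator is
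$s-m^2+\Sigma(s)$. For the scalars we can write
\begin{equation}
\Sigma_{ij}(s)=\sum_{q,q'=u,d}\xi_q^i\,\xi_{q'}^j\;\Pi^X_{qq'}(s),
\label{eq:Pi}
\end{equation}
with $X=S$ for $i,j\in\{h,H\}$, $X=P$ for $i,j\in\{G^0,A\}$ and $X=C$ for
$i,j\in\{G^\pm,H^\pm\}$. The labels $u$ and $d$ include the sum over generations.
The $\Pi^X_{qq'}$ are correlators of scalar and pseudoscalar quark currents, including
flavour-singlet diagrams. They contain no parameter of the Higgs potential other than $v$.
Their imaginary parts give the QCD-corrected hadronic widths,
\begin{equation}
m_\phi\,\Gamma(\phi\to\text{hadrons})
=\sum_{q,q'}\xi^\phi_q\xi^\phi_{q'}\,\im\Pi^X_{qq'}(m_\phi^2).
\label{eq:had}
\end{equation}
Our results are expressed through divided differences,
\begin{equation}
F[s_1,s_2]\equiv\frac{F(s_1)-F(s_2)}{s_1-s_2},\qquad F[s,s]\equiv F'(s),\qquad
D_{ij}\equiv\re\Sigma_{ij}[m_i^2,m_j^2],
\end{equation}
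with vanishing Goldstone masses. We abbreviate $D_{GA}\equiv D_{G^0A}$,
$D_{G+}\equiv D_{G^\pm H^\pm}$, $D_{++}\equiv D_{H^\pm H^\pm}$ and
$D_W\equiv D_{G^\pm G^\pm}$.

\subsection{Contributing Diagrams}
\label{sec:diagrams}
We count the EW gauge couplings and the Yukawa couplings as $\mathcal O(g)$, the quartic
couplings as $\mathcal O(g^2)$ and $v$ as $\mathcal O(1/g)$. An EW vertex with $k$ legs is
then of order $g^{k-2}$, and ``order $\aem$'' means relative order $g^2$.

The external particles of a leptonic decay are colourless. Quarks and gluons therefore
form closed subdiagrams, connected by quark and gluon lines, which we call blobs. A blob
with $k$ EW legs is of order $g^k$ at every order in $\alpha_s$. A diagram with $B$ blobs,
which has $L$ loops after the blobs are shrunk to points, is thus of relative order
$g^{2L+2B}$. At relative order $g^2$ a dependence on $\alpha_s$ requires $B=1$ and $L=0$.
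In a tree graph with one external scalar and two external leptons, a single blob can only
be a tadpole or a boson self-energy.

Real radiation does not contribute. An amplitude with additional quarks or gluons is of
relative order $g^2$ and enters squared. An amplitude with a blob and an additional photon
is of relative order $g^3$ and interferes with one of order $g$. For $n\ge1$ the complete
correction of order $\aem\alpha_s^n$ is hence given by the boson self-energies, the tadpoles
and the counterterms (CTs) built from them. The same is true for muon decay.

\subsection{Renormalization}
\subsubsection{Tadpoles and Ward Identities}
We work in the standard tadpole scheme, in which the CTs $\delta T_i\,|\Phi_i|^2/v_i$ cancel
the tadpoles. They add the constants $-\delta T_{ij}$ of Ref.~\cite{2HDECAY} to the
scalar self-energies. The alternative (FJ) scheme~\cite{FJ} is discussed in
Sec.~\ref{sec:angles}.

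The sum of all blobs is a gauge-invariant functional of the scalar and EW gauge fields,
apart from the anomaly, which needs three gauge legs and is cancelled by the leptons. The
tadpole CTs are gauge invariant as well and remove the linear terms of this functional.
Its quadratic part is therefore invariant under the linearized gauge transformations.
It depends on $G^0$ and on the longitudinal part of $Z_\mu$ only through
$\chi=G^0-m_Z\,\partial^{-2}\partial^\mu Z_\mu$, up to a sign convention, and likewise
for $G^\pm$ and $W^\pm_\mu$. For the $W$ boson this means
$\Sigma^L_{WW}(s)=-m_W^2[\Sigma_{G^\pm G^\pm}(s)-\delta T_{G^\pm G^\pm}]/s$. The mixed
gauge-scalar self-energies are related to $\Sigma_{G^0A}$ and $\Sigma_{G^\pm H^\pm}$ in the
same way. In perturbative QCD the self-energies have no pole at $s=0$, and we obtain
\begin{equation}
\Sigma_{G^0A}(0)=\delta T_{G^0A},\qquad
\Sigma_{G^\pm H^\pm}(0)=\delta T_{G^\pm H^\pm},\qquad
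\Sigma^T_{WW}(0)=\Sigma^L_{WW}(0)=-m_W^2D_W .
\label{eq:WI}
\end{equation}
On-shell fermions also couple to $G^0$ and the longitudinal $Z$ boson only through $\chi$.
For the gauge parameter $\xi_g$ the propagator of $\chi$ is
\begin{equation}
\frac{i}{s-\xi_gm_Z^2}-\frac{m_Z^2}{s}\,\frac{i\xi_g}{s-\xi_gm_Z^2}=\frac is .
\end{equation}
The sum of the $A$--$G^0$ and $A$--$Z$ transitions is thus gauge independent and equals the
mixing with a massless Goldstone boson. The charged sector behaves in the same way.

\subsubsection{Gauge, Fermion and Scalar Sectors}
The only correction to muon decay at our order is the $W$ self-energy at zero momentum.
The bare value of $v$ therefore obeys $v_0^2=v^2[1+\Sigma^T_{WW}(0)/m_W^2]$, and
\Eq{eq:WI} gives
\begin{equation}
\frac{\delta v}{v}=-\frac12D_W .
\label{eq:dv}
\end{equation}
The lepton masses and fields receive no CTs from blobs, and $m_{12}^2$ does not enter.
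With \Eq{eq:WI}, the OS field renormalization constants of the scalars become
\begin{gather}
\delta Z_{\phi\phi}=-D_{\phi\phi},\qquad \delta Z_{G^0A}=-2D_{GA},\qquad
\delta Z_{G^\pm H^\pm}=-2D_{G+},\qquad \delta Z_{AG^0}=\delta Z_{H^\pm G^\pm}=0,\nonumber\\
\delta Z_{Hh}=\frac{2\,\re[\Sigma_{Hh}(m_h^2)-\delta T_{Hh}]}{m_H^2-m_h^2},\qquad
\delta Z_{hH}=-\frac{2\,\re[\Sigma_{Hh}(m_H^2)-\delta T_{Hh}]}{m_H^2-m_h^2}.
\label{eq:dZ}
\end{gather}
Products of CTs are of order $g^4$. These expressions and the renormalization conditions
below are therefore valid to all orders in $\alpha_s$.

\subsubsection{Scalar Mixing Angles}
\label{sec:angles}
As reference we take the KOSY conditions~\cite{KOSY} in the CP-odd version,
\begin{equation}
\delta\alpha_\text{ref}=\tfrac14(\delta Z_{Hh}-\delta Z_{hH}),\qquad
\delta\beta_\text{ref}=\tfrac14(\delta Z_{G^0A}-\delta Z_{AG^0})=-\tfrac12D_{GA}.
\label{eq:ref}
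\end{equation}
From \Eq{eq:dZ} it follows that
\begin{equation}
\tfrac12\delta Z_{Hh}-\delta\alpha_\text{ref}
=\tfrac12\delta Z_{hH}+\delta\alpha_\text{ref}=-\tfrac12D_{hH}.
\label{eq:hH}
\end{equation}

The angles defined in this way do not depend on the tadpole scheme. To see this, let
$U=R(\alpha+\delta\alpha)(1+\delta Z/2)$, with the rotation matrix $R$, be the matrix that
expresses the bare CP-even doublet components through the OS fields. It is fixed by the
residues of the bare propagators, and so it is not affected by a shift of the fields. The
first condition in \Eq{eq:ref} says that $R(\alpha)^TU$ is symmetric, which determines
$\alpha$ from $U$ alone. The same argument applies to $\beta$. The decay amplitudes are bare
Yukawa couplings times elements of these matrices, and hence they agree in the two tadpole
schemes too. Since the pinch terms contain no quark loops, the OS-pinched
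scheme~\cite{Krause} coincides with the KOSY scheme at our order.

Any other scheme is characterized by the differences
\begin{equation}
\Delta\alpha=\delta\alpha-\delta\alpha_\text{ref},\qquad
\Delta\beta=\delta\beta-\delta\beta_\text{ref},
\end{equation}
where both CTs are taken in the same tadpole scheme. They are listed in
Tab.~\ref{tab:schemes} in terms of
\begin{align}
D_{11}&=c_\alpha^2D_{HH}+s_\alpha^2D_{hh}-s_{2\alpha}D_{hH}, &
D_{22}&=s_\alpha^2D_{HH}+c_\alpha^2D_{hh}+s_{2\alpha}D_{hH},\nonumber\\
\Omega&=\tfrac12\left[s_\alpha c_\alpha(D_{HH}-D_{hh})+c_{2\alpha}D_{hH}\right], &
D^*_{ij}&=\re\Sigma_{ij}\big[m_i^2,\tfrac12(m_i^2+m_j^2)\big].
\end{align}

\begin{table}[tb]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llcc}
\toprule
ID & Scheme & $\Delta\alpha$ & $\Delta\beta$\\
\midrule
1, 3, 7 & KOSY, OS-pinched (odd) & $0$ & $0$\\
2, 4, 8 & KOSY, OS-pinched (charged) & $0$ & $\frac12(D_{GA}-D_{G+})$\\
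5 & $p_*$-pinched (odd) & $\frac12(D^*_{hH}-D_{hH})$ & $\frac12(D_{GA}-D^*_{GA})$\\
6 & $p_*$-pinched (charged) & $\frac12(D^*_{hH}-D_{hH})$ & $\frac12(D_{GA}-D^*_{G+})$\\
9 & process-dependent 1 & $(\zeta\xi^H\Delta\beta-\delta_0^H)/\xi^h$ & $\delta_0^A/(1+\zeta^2)$\\
10 & process-dependent 2 & $(\delta_0^h-\zeta\xi^h\Delta\beta)/\xi^H$ & $\delta_0^A/(1+\zeta^2)$\\
11 & process-dependent 3 & $\dfrac{\xi^H\delta_0^h-\xi^h\delta_0^H}{1+\zeta^2}$ &
 $\dfrac{\xi^h\delta_0^h+\xi^H\delta_0^H}{\zeta(1+\zeta^2)}$\\
12 & OS1 & $-\Omega$ & $\frac12[t_\beta(D_{AA}-D_{11})-D_{GA}]$\\
13 & OS2 & $\Omega$ & $\frac12[(D_{22}-D_{AA})/t_\beta-D_{GA}]$\\
14 & OS12 & $\Omega$ & $\frac12[s_\beta c_\beta(D_{22}-D_{11})-D_{GA}]$\\
15 & BFMS & $0$ & $\frac12[D_{GA}-s_{2\beta}D_{hH}/s_{2\alpha}]$\\
16, 17 & $\MSb$ & $-\delta\alpha_\text{ref}|_\text{fin}$ & $-\delta\beta_\text{ref}|_\text{fin}$\\
\bottomrule
\end{tabular}
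\caption{Mixing angle CTs of order $\aem\alpha_s^n$ relative to \Eq{eq:ref}. The IDs are
those of \texttt{2HDECAY}. In rows 9--11 the couplings are those of the $\tau$ lepton, and
$\delta_0^\phi$ is \Eq{eq:main} for $\Delta\alpha=\Delta\beta=0$.}
\label{tab:schemes}
\end{table}

The entries follow from the definitions in Sec.~2.2.4 of Ref.~\cite{2HDECAY}.

\textbf{Charged and $p_*$-pinched schemes.} By \Eq{eq:WI}, the charged KOSY condition
gives $\delta\beta=-D_{G+}/2$. The $p_*$ conditions evaluate the off-diagonal self-energies
at the midpoint of the two squared masses, instead of averaging over the two end points.
The momentum-independent tadpole diagrams cancel in the difference.

\textbf{Process-dependent schemes.} The pairs $(\delta^A,\delta^H)$, $(\delta^A,\delta^h)$
and $(\delta^h,\delta^H)$ of \Eq{eq:main} are set to zero for $f=\tau$, and the two linear
equations are solved for $\Delta\alpha$ and $\Delta\beta$.

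\textbf{Physical (on-shell) schemes.} The neutrino vertex corrections of Ref.~\cite{DDL}
contain no blob at our order. The CTs then consist of field renormalization constants only,
which are eliminated with Eqs.~(\ref{eq:dZ}) and (\ref{eq:hH}).

\textbf{BFMS scheme.} Here $\delta\alpha=\delta\alpha_\text{ref}$ and
$\delta\beta=-s_{2\beta}D_{hH}/(2s_{2\alpha})+\tau_\beta$, where
\begin{equation}
\tau_\beta=\frac1v\left(s_{\beta-\alpha}\frac{\delta T_H}{m_H^2}
-c_{\beta-\alpha}\frac{\delta T_h}{m_h^2}\right).
\label{eq:tau}
\end{equation}
The tadpoles shift the vacuum by $\delta T_H/m_H^2$ and $\delta T_h/m_h^2$ along $H$ and $h$,
and thereby rotate its direction by $-\tau_\beta$. In the FJ scheme we therefore have
$\delta\beta_\text{ref}=-D_{GA}/2+\tau_\beta$, so that $\tau_\beta$ cancels in $\Delta\beta$.

\textbf{$\MSb$ schemes.} The CTs consist of poles only, when written in terms of $\MSb$ quark
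masses. The finite parts of the reference CTs are evaluated in the standard (ID~16) or
FJ (ID~17) tadpole scheme with the constants of App.~\ref{app:msbar}.

\subsection{Decay Processes}
\subsubsection{Decays into Leptons}
By Sec.~\ref{sec:diagrams}, the blobs only shift the coupling $\xi_f^\phi$ in the Born
amplitude. If $\phi'$ denotes the field that mixes with $\phi$, the shift is
\begin{equation}
\delta_f^\phi=\xi_f^\phi\left(\frac{\delta Z_{\phi\phi}}2-\frac{\delta v}v\right)
+\xi_f^{\phi'}\frac{\delta Z_{\phi'\phi}}2
+\partial_\alpha\xi_f^\phi\,\delta\alpha+\partial_\beta\xi_f^\phi\,\delta\beta .
\end{equation}
Imaginary parts do not interfere with the Born amplitude. Inserting
Eqs.~(\ref{eq:deriv}) and (\ref{eq:dv})--(\ref{eq:hH}) and suppressing the index $f$, we find
\begin{equation}
\boxed{\begin{aligned}
2\delta^h&=\xi^h\left(D_W-D_{hh}+\zeta D_{GA}\right)-\xi^HD_{hH}
 -2\xi^H\Delta\alpha-2\zeta\xi^h\Delta\beta\\
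2\delta^H&=\xi^H\left(D_W-D_{HH}+\zeta D_{GA}\right)-\xi^hD_{hH}
 +2\xi^h\Delta\alpha-2\zeta\xi^H\Delta\beta\\
2\delta^A&=\zeta\left(D_W-D_{AA}\right)-(1-\zeta^2)D_{GA}-2(1+\zeta^2)\Delta\beta\\
2\delta^{H^\pm}&=\zeta\left(D_W-D_{++}\right)-2D_{G+}+(1+\zeta^2)D_{GA}
 -2(1+\zeta^2)\Delta\beta
\end{aligned}}
\label{eq:main}
\end{equation}
The leptonic width changes by $2\xi_\ell^\phi\delta_\ell^\phi\,\hat\Gamma_\phi$. The term of
order $\alpha_s^0$ is the quark-loop part of the known one-loop correction. For each $n\ge1$
the term of order $\alpha_s^n$ is the complete correction of order $\aem\alpha_s^n$.

\subsubsection{Finiteness and Dispersion Representation}
We now show that \Eq{eq:main} is UV-finite and is determined by the spectral functions
alone. For large $|s|$ the correlators can be expanded in the quark masses at fixed Yukawa
couplings~\cite{Weinberg}. Each order in $\alpha_s$ has the form
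\begin{equation}
\Pi^X_{qq'}(s)=\delta_{qq'}\,s\,\Phi_q(s)+\mathcal O(\ln^ks)
\label{eq:asym}
\end{equation}
for some $k$. The leading term is the self-energy of a doublet in the unbroken phase. It is
the same for $X=S,P,C$ by $SU(2)_L\times U(1)_Y$ invariance. It is diagonal in $q,q'$ because
the number of right-handed up-type quarks is conserved for massless quarks. Terms odd in $v$
are forbidden by $SU(2)_L$, which gives the stated remainder. The divergence proportional
to $s$ belongs to the leading term, and the divergent constants drop out of divided
differences.

Each line of \Eq{eq:main} is a linear combination of divided differences of the $\Pi^X_{qq'}$.
For fixed $q$, the sum of the coefficients of the diagonal correlators $\Pi^X_{qq}$ is obtained
by the replacement $D_{ij}\to\xi_q^i\xi_q^j$. Under this replacement all entries in rows
1--8 and 12--15 of Tab.~\ref{tab:schemes} vanish, for both possible values of $\zeta_q$.
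For $\Delta\alpha=\Delta\beta=0$, the first identity of \Eq{eq:ident} gives
\begin{align}
2\delta_f^h&\to\;\;\,(1+\zeta_f\zeta_q)(\xi_f^h-\xi_q^h)
 =\;\;\,c_{\beta-\alpha}(1+\zeta_f\zeta_q)(\zeta_f-\zeta_q),\nonumber\\
2\delta_f^H&\to\;\;\,(1+\zeta_f\zeta_q)(\xi_f^H-\xi_q^H)
 =-s_{\beta-\alpha}(1+\zeta_f\zeta_q)(\zeta_f-\zeta_q),\\
2\delta_f^{A},\;2\delta_f^{H^\pm}&\to\;\;\,(1+\zeta_f\zeta_q)(\zeta_f-\zeta_q).\nonumber
\end{align}
All of these vanish by the second identity, and with them the entries in rows 9--11.
The coefficients thus sum to zero, and \Eq{eq:main} is finite.

Because the coefficients sum to zero, we may subtract $\Pi^C_{qq}[0,0]$ from every diagonal
term. Each term is then a sum of pieces of two kinds,
\begin{equation}
\big(\Pi^X_{qq'}-\delta_{qq'}\Pi^C_{qq}\big)[s_1,s_2]\qquad\text{and}\qquad
\Pi^C_{qq}[s_1,s_2]-\Pi^C_{qq}[0,0].
\end{equation}
The correlators are analytic apart from a cut on the positive real axis, so that both
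pieces are given by Cauchy's formula. In the first piece the function grows only
logarithmically by \Eq{eq:asym}, and the kernel $1/[(s-s_1)(s-s_2)]$ falls like $s^{-2}$.
In the second the function grows like $s\ln^ks$, and the kernel $1/[(s-s_1)(s-s_2)]-1/s^2$
falls like $s^{-3}$. The circle at infinity contributes to neither. When the pieces are added,
the auxiliary terms cancel again under the integral. In schemes 1--15, \Eq{eq:main} is
therefore obtained by substituting
\begin{equation}
\boxed{\;D_{ij}\;\to\;\frac1\pi\,\re\!\int_0^\infty ds\,
\frac{\sum_{q,q'}\xi_q^i\xi_{q'}^j\,\im\Pi^X_{qq'}(s)}{(s-m_i^2-i0)(s-m_j^2-i0)}\;}
\label{eq:disp}
\end{equation}
and likewise for $D^*_{ij}$, with all terms combined under one integral. This integral
converges and involves no subtraction constant.\footnote{From order $\alpha_s^3$ on, the
fixed-order spectral functions have non-integrable Coulomb singularities at the quark
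thresholds. The integral is then to be read as the contour integral around the cut from
which it was derived. The gluonic cuts start at $s=0$ like $s^2$ and cause no difficulty.}

As an example, the relative correction $\Delta_\phi\equiv2\delta_\ell^\phi/\xi_\ell^\phi$ to
$A\to\ell^+\ell^-$ in the reference scheme is
\begin{equation}
\Delta_A=\frac1\pi\re\!\int_0^\infty\!ds\left[\frac{\im\Sigma_{G^\pm G^\pm}}{s^2}
-\frac{\im\Sigma_{AA}}{(s-m_A^2-i0)^2}
-\Big(t_\beta-\frac1{t_\beta}\Big)\frac{\im\Sigma_{G^0A}}{s\,(s-m_A^2-i0)}\right].
\end{equation}
It is the same whether the leptons couple to $\Phi_1$ or to $\Phi_2$.

By \Eq{eq:had}, the N$^n$LO QCD corrections to the hadronic widths, taken as functions of
the Higgs mass, determine the order $\aem\alpha_s^n$ of all leptonic widths. For $n=1$ they
are known for arbitrary quark masses, see App.~\ref{app:spec}. For $n=2$, semi-numerical
results exist for the diagonal correlators of one massive quark~\cite{CKS} and for the
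charged correlator with a massless partner~\cite{CS}.

\subsubsection{Decays into Quarks}
For quark final states, the terms of order $\aem\alpha_s$ with one more closed quark loop than
the Born width are proportional to $N_cC_F$ and form the leading-colour part. Viewed as cuts of
the Higgs self-energy, they contain two quark loops. A single gluon cannot connect these,
because the colour traces vanish. The two loops are thus joined by one EW boson, and the gluon
lies inside one of them. The cut loop gives the QCD-corrected width, and the other loop gives
the shift (\ref{eq:main}) with $f=q$.

The leading-colour mixed corrections to all quark channels, including $t\bar t$, $b\bar b$ and
$t\bar b$, are therefore obtained from \Eq{eq:had} by
$\xi_q^\phi\to\xi_q^\phi+\delta_q^\phi$, keeping the terms linear in $\delta_q^\phi$ through
order $\alpha_s$. The product of the QCD and EW factors used in Ref.~\cite{2HDECAY} misses the
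order $\alpha_s$ of $\delta_q^\phi$. Vertex corrections of subleading colour are not covered
by our formula.

\subsubsection{Decays into Gauge Bosons}
For $\phi=h,H$ decaying into on-shell $V=W,Z$, the counting of Sec.~\ref{sec:diagrams} admits
one further diagram, the three-point blob. Let $\mathcal T_q$ be this blob with the scalar
attached to quarks of type $q$ with SM strength, and let $\mathcal A_0$ be the SM Born
amplitude. With $\xi_V^h=s_{\beta-\alpha}$ and $\xi_V^H=c_{\beta-\alpha}$, the amplitude is
\begin{equation}
\mathcal A=\mathcal A_0\left[\xi_V^\phi\left(1+\frac{\delta m_V^2}{m_V^2}+\delta Z_{VV}
+\frac{D_W}2\right)+\delta_V^\phi\right]+\sum_q\xi_q^\phi\,\mathcal T_q .
\label{eq:VV}
\end{equation}
Here $\delta_V^\phi$ collects the scalar field renormalization and the CT of $\xi_V^\phi$.
Equations~(\ref{eq:ref}) and (\ref{eq:hH}) give
\begin{align}
2\delta_V^h&=-s_{\beta-\alpha}D_{hh}-c_{\beta-\alpha}
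 \left(D_{hH}+D_{GA}+2\Delta\alpha-2\Delta\beta\right),\nonumber\\
2\delta_V^H&=-c_{\beta-\alpha}D_{HH}-s_{\beta-\alpha}
 \left(D_{hH}-D_{GA}-2\Delta\alpha+2\Delta\beta\right).
\end{align}
The other ingredients of \Eq{eq:VV} are SM quantities for the Higgs mass $m_\phi$. No new
vertex integral is needed beyond those of the SM calculations~\cite{HVV}, which we do not repeat.

As a check, a divergent term $K|D_\mu\Phi|^2v^2/v_q^2$ for the doublet that couples to $q$, with
vacuum expectation value $v_q$, gives $D_{ij}=K\xi_q^i\xi_q^j$,
$\delta m_V^2/m_V^2+\delta Z_{VV}=-K$ and $\mathcal T_q=K\mathcal A_0$. The square bracket then
contains $-K\xi_q^\phi$, and $K$ cancels.

\subsection{Link to \texttt{2HDECAY}, Parameter Conversion and Caveats}
Let $\delta_\ell^{\phi,(0)}$ be \Eq{eq:main} for $\alpha_s=0$ with quark pole masses. It is
already contained in the one-loop width $\Gamma^\text{NLO}$, so that the improved width is
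\begin{equation}
\Gamma=\Gamma^\text{NLO}
+2\xi_\ell^\phi\big(\delta_\ell^\phi-\delta_\ell^{\phi,(0)}\big)\hat\Gamma_\phi .
\end{equation}
Our formulae use $G_F$ as input. \texttt{2HDECAY} uses the value $G_F^\text{calc}$ computed at
tree level from $\aem(m_Z^2)$, $m_W$ and $m_Z$. For this input one replaces
$D_W\to D_W+\Delta r$ everywhere, including Tab.~\ref{tab:schemes}, where $\Delta r$ is the
quark-loop term in $G_F=G_F^\text{calc}(1+\Delta r)$. It is built from gauge boson
self-energies and has its SM value~\cite{rho}.

The mixing angles of a given scheme are $\alpha_\text{ref}-\Delta\alpha$ and
$\beta_\text{ref}-\Delta\beta$, so that Tab.~\ref{tab:schemes} also extends the parameter
conversion to order $\aem\alpha_s^n$. Two combinations of the four reduced widths
$\gamma_\phi=\Gamma/\hat\Gamma_\phi$ are constant at tree level, and $\Delta\alpha$ and
$\Delta\beta$ cancel in them. Their quark-loop terms are the same in all 17 schemes,
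\begin{align}
\gamma_h+\gamma_H-\gamma_A-1&=D_W+2\zeta D_{GA}+\zeta^2D_{AA}
-(\xi^h)^2D_{hh}-(\xi^H)^2D_{HH}-2\xi^h\xi^HD_{hH},\nonumber\\
\gamma_{H^\pm}-\gamma_A&=\zeta^2(D_{AA}-D_{++})+2\zeta(D_{GA}-D_{G+}).
\end{align}

\underline{Caveats:} Fixed-order results cannot be used close to the $t\bar t$ threshold. For
$z=m_A^2/4M_t^2\to1$, the one-loop term of $D_{AA}$ behaves like $(1-z)^{-1/2}$ and the two-loop
term like $\alpha_s/(1-z)$. If $|1-z|^{1/2}$ is not large compared to $\alpha_s$, spectral
functions that include the Coulomb resummation and the top width must be inserted in
\Eq{eq:disp}. This concerns the pseudoscalar of the sample point of Ref.~\cite{2HDECAY}.
Furthermore, the terms of order $\aem^2$ may exceed those computed here if the quartic
couplings are large.

\section{Explicit Results}
\label{sec:explicit}
In this section we keep the third quark generation with $V_{tb}=1$. We write $M_q$ for pole
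masses and $\bar m_q(\mu)$ for $\MSb$ masses, and define
\begin{equation}
a=\frac{4\alpha_s}{3\pi},\qquad \kappa_q=\frac{3M_q^2}{8\pi^2v^2},\qquad
\bar\kappa_q(\mu)=\frac{3\bar m_q^2(\mu)}{8\pi^2v^2}.
\end{equation}

\subsection{The Two-Loop Functions}
The two-loop correlators are known~\cite{Broadhurst,DG}. \Eq{eq:main} depends on their
relative additive constants, and we therefore give them in a common normalization, derived in
App.~\ref{app:spec}. The neutral correlators are diagonal at this order. With
$z=s/4M_q^2$ they read
\begin{equation}
\Pi^X_{qq}[0,s]=\kappa_q\left(k_q+f_0^X+af_1^X\right),\qquad X=S,P .
\label{eq:closed}
\end{equation}
The constant $k_q$ is given in App.~\ref{app:msbar} and cancels in schemes 1--15. The
functions are
\begin{align}
f_0^P&=2-2(1-z)\mathcal G,\qquad f_0^S=\Big(1-\frac1z\Big)f_0^P,\nonumber\\
f_1^P&=\frac{17}8+\frac3{8z}-\frac{3(1-z)(1+6z)}{4z}\mathcal G
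+\frac{(1-z)(3+8z-24z^2)}{8z}\mathcal G^2-\frac{\mathcal J}4,\label{eq:fPS}\\
f_1^S&=\frac{17}8-\frac5{8z}+\frac{3(1-z)(7-6z)}{4z}\mathcal G
-\frac{(1-z)(29-56z+24z^2)}{8z}\mathcal G^2+\frac{1-z}{4z}\mathcal J.\nonumber
\end{align}
They use the building blocks of the vector correlator~\cite{BFT}. For $w=\sqrt{1-1/z}$ and
$x=(w-1)/(w+1)$, with $z\to z+i0$,
\begin{gather}
\mathcal G=\frac{\ln x}{2zw},\qquad \mathcal J=(1+w^2)I+2wx\frac{dI}{dx},\nonumber\\
I=6\left[\zeta(3)+4\Li_3(-x)+2\Li_3(x)\right]-8N_2\ln x-2N_1\ln^2x,\\
N_2=2\Li_2(-x)+\Li_2(x),\qquad N_1=2\ln(1+x)+\ln(1-x).\nonumber
\end{gather}

For arbitrary $M_b$, the charged correlators are one-dimensional integrals over
\Eq{eq:DSZ}. To leading order in $M_b$ for each of them, with $y=s/M_t^2$,
\begin{gather}
\Pi^C_{tt}[0,s]=\kappa_t\left(k_t+f_0^C+af_1^C\right),\qquad
\Pi^C_{bb}[0,s]=\frac{\bar m_b^2(\mu)}{\bar m_t^2(\mu)}\,\Pi^C_{tt}[0,s],\nonumber\\
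\Pi^C_{tb}[0,s]=2\bar\kappa_b(M_t)\left(f_0^M+af_1^M\right).
\label{eq:closedC}
\end{gather}
The second relation follows from the chiral symmetry of a massless bottom propagator and holds
to all orders. With $\Lambda=\ln(1-y)$ and
$\mathcal K=-\Lambda[\Li_2(y)+\pi^2/6]-\frac32\int_0^y dt\,\ln^2(1-t)/t$,
\begin{align}
f_0^C&=2-\frac1y-\Big(1-\frac1y\Big)^2\Lambda,\qquad
f_0^M=\frac1y-\frac1y\Big(1-\frac1y\Big)\Lambda,\nonumber\\
f_1^C&=\frac{17}8+\frac{\pi^2}6-\Big(\frac74+\frac{\pi^2}6\Big)\frac1y
+\Big(1-\frac1y\Big)\Li_2(y)
+\Big(1-\frac1y\Big)^2\Big[\mathcal K-\frac94\Lambda
+\Big(\frac54-\frac1{2y}\Big)\Lambda^2\Big],\nonumber\\
f_1^M&=\Big(\frac92+\frac{\pi^2}6+\Li_2(y)\Big)\frac1y
+\frac1y\Big(1-\frac1y\Big)\Big[\mathcal K-5\Lambda
+\Big(2-\frac1{2y}\Big)\Lambda^2\Big].
\label{eq:fCM}
\end{align}
Since $\Pi(s)=\Pi(0)+s\,\Pi[0,s]$, these functions determine all $D_{ij}$. Together with
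\Eq{eq:main} they give the order $\aem\alpha_s$ of the leptonic widths in closed form.

The values of $f_0^X+af_1^X$ at $s=0$ are $0$ for $X=P$, $-\frac23+\frac a2$ for $X=S$, and
$\frac12-a(\frac14+\frac{\pi^2}{12})$ for $X=C$. They reproduce two known SM results,
\begin{align}
\Delta\rho=\Pi^C_{tt}[0,0]-\Pi^P_{tt}[0,0]
&=\frac{\kappa_t}2\left[1-\frac23\Big(1+\frac{\pi^2}3\Big)\frac{\alpha_s}\pi\right],\nonumber\\
\Delta_h^\text{SM}\big|_{m_h\ll M_t}=\Pi^C_{tt}[0,0]-\Pi^S_{tt}[0,0]
&=\frac{7\kappa_t}6\left[1-\frac27\Big(3+\frac{\pi^2}3\Big)\frac{\alpha_s}\pi\right],
\end{align}
found in Refs.~\cite{rho} and~\cite{KS93}, respectively. Neither was used to fix a constant.

\subsection{Heavy Higgs Bosons}
We now take the reference scheme, the alignment limit $s_{\beta-\alpha}=1$, and
$m_H,m_A,m_{H^\pm}\gg M_t,m_h$. We drop power corrections, as well as terms of order
$m_b^2/v^2$ that are not enhanced by $t_\beta$. By \Eq{eq:asym}, the divided differences then
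reduce to the two finite functions
\begin{equation}
E_q(s)=\Pi^C_{qq}[0,0]-\re\Phi_q(s),\qquad \mathcal D_q(s)=s\,\frac{dE_q}{ds},
\end{equation}
where $E_b=(\bar m_b^2/\bar m_t^2)E_t$. Indeed, $\re\Pi^X_{qq}[s_0,s]\to\re\Phi_q(s)$ for
$s_0\ll s$, and $\re\Pi^X_{qq}[s,s]\to\re\Phi_q(s)-\mathcal D_q(s)$. Using
$\zeta_\ell-1/\zeta_\ell=\zeta_q-1/\zeta_q$ in \Eq{eq:main}, we obtain for $\phi=H,A,H^\pm$
\begin{equation}
\boxed{\;\Delta_\phi=\sum_{q=t,b}\left\{E_q(m_A^2)+\zeta_q^2\,\mathcal D_q(m_\phi^2)
+\Big(\zeta_q^2+n_\phi\frac{\zeta_q}{\zeta_\ell}\Big)
\left[E_q(m_\phi^2)-E_q(m_A^2)\right]\right\}\;}
\label{eq:heavy}
\end{equation}
with $n_H=1$ and $n_{H^\pm}=2$. For $\phi=A$ the last term is absent. For the light boson,
\begin{equation}
\Delta_h=\Delta_h^\text{SM}+\zeta_\ell\sum_q\zeta_q\left[E_q(m_H^2)-E_q(m_A^2)\right].
\end{equation}
The SM value is thus recovered for $m_H/m_A\to1$ at every order in $\alpha_s$.

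From the two-loop functions we find, with $L=\ln(s/M_t^2)$,
\begin{equation}
E_t(s)=\kappa_t\left\{L-\frac32+a\left[-\frac{19}8+\frac{2\pi^2}3+3\zeta(3)
+\frac94L-\frac34L^2\right]\right\}.
\label{eq:Et}
\end{equation}
By its definition, $E_t$ is $-M_t^2/v^2$ times the real part of the leading high-energy term of
the correlator $\Pi^s$ of Ref.~\cite{CS}, which is known there to three loops.

In \Eq{eq:heavy}, the terms multiplied by $\zeta_q^2$ or $\zeta_q/\zeta_\ell$ involve only
$\mathcal D_q$ and its integral. They can be given to much higher order. Write
$\im\Phi_q=\pi R_q$. For six flavours and $a_s=\alpha_s(\sqrt s)/\pi$, Ref.~\cite{BCK} gives
\begin{equation}
R_q=\bar\kappa_q(\sqrt s)\left(1+5.667a_s+27.79a_s^2+18.84a_s^3-942a_s^4\right).
\end{equation}
A power $R=s^\eta$ belongs to $\Phi=-\pi(-s)^\eta/\sin\pi\eta$, and hence to
$\mathcal D=\pi\eta\cot(\pi\eta)\,s^\eta$. Polynomials in $\ln s$ are generated by
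differentiating with respect to $\eta$. With $\partial=d/d\ln s$ it follows that
\begin{equation}
\mathcal D_q=\pi\partial\cot(\pi\partial)\,R_q
=R_q-\frac{\pi^2}3\partial^2R_q-\frac{\pi^4}{45}\partial^4R_q-\dots
\end{equation}
The renormalization group equations~\cite{RG}
$\partial a_s=-\frac74a_s^2-\frac{13}8a_s^3+\frac{65}{128}a_s^4$ and
$\partial\ln\bar m_q=-a_s-\frac{27}8a_s^2-4.839a_s^3$ give
\begin{equation}
\partial^2R_q=\bar\kappa_q\left(7.5a_s^2+170.75a_s^3+1820.6a_s^4\right),\qquad
\partial^4R_q=299.06\,\bar\kappa_q\,a_s^4 .
\end{equation}
We arrive at
\begin{equation}
\boxed{\;\mathcal D_q(s)=\bar\kappa_q(\sqrt s)
\left(1+5.667a_s+3.11a_s^2-543a_s^3-7.58\cdot10^3a_s^4\right)\;}
\label{eq:Dq}
\end{equation}
In the type II model the $t_\beta^2$-enhanced part of $\Delta_\phi$ is
$t_\beta^2[\mathcal D_b(m_\phi^2)+\int_{m_A^2}^{m_\phi^2}\mathcal D_b\,ds/s]$. It is thereby
determined through order $\aem\alpha_s^4$.

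\subsection{Size of the Corrections}
For illustration we insert numbers into these formulae for $A\to\tau^+\tau^-$ in the type II
model with $m_A=1$~TeV and $t_\beta=50$. Up to small terms, the quark-loop correction is
$\Delta_A=E_t(m_A^2)+t_\beta^2\mathcal D_b(m_A^2)$.

For $M_t=173.2$~GeV and $\alpha_s(M_t)=0.108$, \Eq{eq:Et} gives $3.8\%$ at one loop and a further
$0.6\%$ at two loops. The bottom term at one loop is $t_\beta^2\kappa_b=3.7\%$ for the pole mass
$M_b=4.84$~GeV of Ref.~\cite{2HDECAY}. With $\bar m_b(m_A)=2.4$~GeV and $\alpha_s(m_A)=0.088$,
\Eq{eq:Dq} gives instead
\begin{equation}
t_\beta^2\mathcal D_b=0.90\%\times(1+0.159+0.002-0.012-0.005)=1.03\% .
\end{equation}
Most of this change is due to the running of the bottom mass. Together, the mixed corrections
shift the width at this point by about $-2\%$.

\section{Summary}
\label{sec:summary}
We have extended the one-loop EW corrections to the leptonic Higgs decays of the 2HDM by all
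terms of order $\aem\alpha_s^n$, including the renormalization of the mixing angles in the 17
schemes of \texttt{2HDECAY}. In all but the two $\MSb$ schemes, the corrections are convergent
integrals over the spectral functions of the hadronic Higgs widths. We have given the order
$\aem\alpha_s$ in closed form and, for heavy Higgs bosons in the alignment limit, the
$t_\beta^2$-enhanced terms through order $\aem\alpha_s^4$. The effects reach the per cent level
at large $t_\beta$. The same formulae give the leading-colour mixed corrections to the quark
channels and reduce those to $h/H\to WW,ZZ$ to SM vertex functions. The subleading-colour terms
of the quark channels and the decays into final states with Higgs bosons require further
two-loop vertex functions and remain open.

\appendix
\section{Derivation of the Two-Loop Functions}
\label{app:spec}
Let $\mu_q=M_q^2/s$, $\lambda=(1-\mu_t-\mu_b)^2-4\mu_t\mu_b$ and
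$x_q=2\mu_q/(1-\mu_t-\mu_b+\sqrt\lambda)$. The QCD-corrected width of $H^+\to t\bar b$
\cite{DG,DSZ} gives, above threshold,
\begin{equation}
\im\Pi^C_{tt}=\pi\kappa_ts\sqrt\lambda\,(1-\mu_t-\mu_b)(1+a\Delta^+_{tb}),\qquad
\im\Pi^C_{tb}=2\pi\kappa_tM_b^2\sqrt\lambda\,(1+a\Delta^-),
\label{eq:DSZ}
\end{equation}
and $\im\Pi^C_{bb}$ by $t\leftrightarrow b$. Here\footnote{In the preprint version of
Ref.~\cite{DSZ}, the terms of $\mathcal B$ that depend on a single $x_q$ appear with
$x_q\to-x_q$, except in $\ln x_q$. The signs given here are those that reproduce both the
equal-mass results of the same paper and the limit $M_b=0$ in Ref.~\cite{CS}.}
\begin{align}
\Delta^+_{tb}&=\frac94+\frac{3-2\mu_t+2\mu_b}4\ln\frac{\mu_t}{\mu_b}
+\frac{(\frac32-\mu_t-\mu_b)\lambda+5\mu_t\mu_b}{2\sqrt\lambda\,(1-\mu_t-\mu_b)}\ln x_tx_b
+\mathcal B,\nonumber\\
\Delta^-&=3+\frac{\mu_b-\mu_t}2\ln\frac{\mu_t}{\mu_b}
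+\frac{\lambda+2(1-\mu_t-\mu_b)}{2\sqrt\lambda}\ln x_tx_b+\mathcal B,\nonumber\\
\mathcal B&=\frac{1-\mu_t-\mu_b}{\sqrt\lambda}\Big\{4\Li_2(x_tx_b)+2\ln x_tx_b\ln(1-x_tx_b)
-\sum_{q}\big[2\Li_2(-x_q)+\ln x_q\ln(1+x_q)\big]\Big\}\nonumber\\
&\quad-4\Big[\ln(1-x_tx_b)+\frac{x_tx_b\ln x_tx_b}{1-x_tx_b}\Big]
+\sum_q\frac{\sqrt\lambda+2\mu_q-\mu_t-\mu_b}{\sqrt\lambda}
\Big[\ln(1+x_q)-\frac{x_q\ln x_q}{1+x_q}\Big].
\end{align}

\textbf{Neutral correlators.} For equal masses,
$\im\Pi^{P,S}_{qq}=\pi\kappa_qsw[(1-2\mu_q)(1+a\Delta^+)\pm2\mu_q(1+a\Delta^-)]$.
With $L_w=\ln[(1+w)/(1-w)]$ this gives $\im f_0^P=\pi w$, $\im f_0^S=\pi w^3$ and
\begin{align}
\im f_1^P/\pi&=w\mathcal B+\tfrac38w(7-w^2)-\tfrac1{16}(13+14w^2-3w^4)L_w,\nonumber\\
\im f_1^S/\pi&=w^3\mathcal B+\tfrac38w(7w^2-1)+\tfrac1{16}(3+2w^2-29w^4)L_w .
\end{align}
On the cut we have $\ln x=-L_w+i\pi$, while $N_1$ and $N_2$ are real. Hence
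\begin{equation}
\im\mathcal G=\frac\pi{2zw},\qquad \im\mathcal G^2=-\frac{\pi L_w}{2z^2w^2},\qquad
\im\mathcal J=-4\pi w\mathcal B .
\end{equation}
This fixes the coefficients of $\mathcal G$, $\mathcal G^2$ and $\mathcal J$ in \Eq{eq:fPS}.
Near $z=0$ one has $\mathcal G=1+\frac23z+\frac8{15}z^2+\dots$. The function $I$ obeys
$z(z-1)I''+(z-\frac12)I'=2(1+z)\mathcal G^2$ and is analytic there, which gives
$\mathcal J=-4-\frac{26}3z-\frac{772}{135}z^2-\dots$. The rational terms proportional to $1/z$
remove the poles at the origin, and we obtain
\begin{equation}
f_1^P=\tfrac76z+\tfrac{353}{270}z^2+\dots,\qquad f_1^S=\tfrac12+\tfrac{61}{270}z+\dots
\end{equation}

\textbf{Charged correlators.} For $M_b\to0$ we use
$M_b^2=\bar m_b^2(M_t)[1+a(2+\frac32\ln(M_t^2/M_b^2))]$, which removes $\ln M_b$ from
$\im\Pi^C_{bb}$ and $\im\Pi^C_{tb}$. Then
\begin{align}
\im f_1^C&=\pi\Big(1-\frac1y\Big)^2\Big[\frac94-\Big(\frac52-\frac1y\Big)\ln(y-1)
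+\frac{y\ln y}{y-1}+\sigma\Big],\nonumber\\
\im f_1^M&=\frac\pi y\Big(1-\frac1y\Big)\Big[5-\Big(4-\frac1y\Big)\ln(y-1)
+\frac{y\ln y}{y-1}+\sigma\Big],
\end{align}
where $\sigma=\pi^2/3+2\Li_2(1-y)+\ln y\ln(y-1)$. These are the imaginary parts of
\Eq{eq:fCM}, because $\im\Lambda=-\pi$, $\im\Lambda^2=-2\pi\ln(y-1)$, $\im\Li_2(y)=\pi\ln y$
and $\im\mathcal K=\pi\sigma$. The last relation follows from
$\mathcal K'=[\Li_2(y)+\pi^2/6]/(1-y)-\Lambda^2/(2y)$ and the value at $y=1$. The poles at
$y=0$ again cancel, with
\begin{equation}
f_1^C=-\tfrac14-\tfrac{\pi^2}{12}+\big(\tfrac1{24}+\tfrac{\pi^2}{18}\big)y
+\big(\tfrac{19}{96}+\tfrac{\pi^2}{72}\big)y^2+\dots,\qquad
f_1^M=\tfrac54+\tfrac{\pi^2}{12}+\dots
\end{equation}
The coefficients of $y$ and $y^2$ in $f_1^C$ agree with Eq.~(35) of Ref.~\cite{CS}.

\textbf{Constants and uniqueness.} For $s\to-\infty$ let $L_Q=\ln(-s/M_q^2)$. Then
$z\mathcal G\to-L_Q/2$, $\mathcal J\to12\zeta(3)$, $\mathcal K\to-3\zeta(3)$ and
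$\Li_2(y)\to-L_Q^2/2-\pi^2/6$. Therefore $f_0^M+af_1^M\to0$ and
\begin{equation}
f_0^X+af_1^X\to2-L_Q+a\left[\tfrac{17}8-3\zeta(3)-\tfrac94L_Q+\tfrac34L_Q^2\right]
\qquad\text{for } X=S,P,C,
\label{eq:fasym}
\end{equation}
as \Eq{eq:asym} requires. Consider the difference between a true correlator and its expression
in \Eq{eq:closed} or (\ref{eq:closedC}). It has no discontinuity, is regular at $s=0$, and is at
most logarithmic at threshold. It is thus entire, and it vanishes at infinity once $k_q$ is
matched to $\Phi_q$. By Liouville's theorem it is zero.

\section{Constants for the $\MSb$ Schemes}
\label{app:msbar}
The $\MSb$-subtracted massless correlator is~\cite{Chetyrkin}
\begin{equation}
\Phi_q=\bar\kappa_q(\mu)\left\{2-L_\mu+a\left[\tfrac{131}{16}-3\zeta(3)-\tfrac{17}4L_\mu
+\tfrac34L_\mu^2\right]\right\},\qquad L_\mu=\ln\frac{-s}{\mu^2}.
\end{equation}
With $l=\ln(\mu^2/M_q^2)$ and $\bar\kappa_q=\kappa_q[1-a(2+\frac32l)]$, comparison with
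\Eq{eq:fasym} gives
\begin{equation}
k_q=l+a\left(\tfrac{33}{16}-\tfrac34l-\tfrac34l^2\right).
\end{equation}
The tadpoles and $\Pi^S_{qq}(0)$ follow from the two-loop effective potential~\cite{FJJ},
\begin{equation}
V(m)=-\frac{3m^4}{16\pi^2}\left[L_m-\frac32-\frac a2\left(3L_m^2-8L_m+9\right)\right],
\qquad L_m=\ln\frac{m^2}{\mu^2},
\end{equation}
in the form
\begin{equation}
\delta T_\phi|_\text{fin}=-\sum_q\xi_q^\phi\,\frac{\bar m_q}v\,V'(\bar m_q),\qquad
\Pi^S_{qq}(0)=-\frac{\bar m_q^2}{v^2}\,V''(\bar m_q).
\end{equation}
For ID~16 these are inserted into Eqs.~(\ref{eq:dZ}) and (\ref{eq:ref}). For ID~17,
$\Sigma_{Hh}-\delta T_{Hh}$ is replaced by the self-energy including its tadpole diagrams, and
$\tau_\beta$ of \Eq{eq:tau} is added to $\delta\beta_\text{ref}$.

\end{document}
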